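\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb F}
\DeclareMathOperator*{\E}{\mathbb E}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bF}{\mathbf F}
\newcommand{\bM}{\mathbf M}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}

\begin{document}
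\title{Parallel Repetition for Games with GHZ Queries:\\
A Rate Polynomial in the Answer Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a parallel repetition theorem with polynomial parameters for all three-player games whose queries $x,y,z\in\F_2^m$ are uniform subject to $x+y+z=0$. The case $m=1$ is the GHZ query distribution. If such a game has value $v$ and $s$-bit answers, then the players win a $v+\eps$ fraction of $n$ parallel copies with probability at most $2^{-(\eps/2s)^c n}$, where $c$ is an absolute constant. The bound holds for every $n$ and does not depend on $m$. A polynomial loss in $s$ is necessary for this class of games.

For GHZ queries with an arbitrary predicate, Holmgren and Raz, and then Girish, Holmgren, Mittal, Raz and Zhan, proved polynomial decay. Liu, Lovett and Mittal proved stretched exponential decay. Exponential decay is now known for every fixed multi-player game, at a rate that depends on the game. Our theorem bounds this rate by a polynomial in the gap and the answer length alone, as Raz's theorem does for two players.

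The main tool is an entropy inequality derived from the polynomial Freiman--Ruzsa theorem: if a distribution on $\F_2^N$ is not concentrated along any linear map, then adding an independent copy removes almost all of its entropy deficit.
\end{abstract}

\section{Introduction}

This paper studies how quickly parallel repetition reduces the value of a three-player game whose queries are distributed as in the GHZ game.

In a multi-player game $\cG$, a referee draws a tuple of queries and sends one to each player. The players answer without communicating, and a fixed predicate of the queries and answers decides whether they win. Their best winning probability is the \emph{value} $\val(\cG)$. In the repeated game $\cG^n$, the referee draws $n$ independent tuples. Each player sees all of their own queries before answering, and the players must win in every coordinate. We say that $\cG$ has \emph{answer length} $s\ge1$ if there are at most $2^s$ possible tuples of answers.

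For two players, Raz's theorem \cite{Raz98}, as sharpened by Holenstein \cite{Hol09}, bounds $\val(\cG^n)$ by $2^{-\Omega(\eps^3n/s)}$ whenever $\val(\cG)\le1-\eps$. Rao \cite{Rao11} proved a corresponding concentration bound. The rate in these results is polynomial in $\eps$ and $1/s$, and the number of possible queries plays no role. Feige and Verbitsky \cite{FV02} showed that the dependence on $s$ cannot be removed.

For three or more players, the only general bound was for a long time the very weak one of Verbitsky \cite{Ver96}. Dinur, Harsha, Venkat and Yuen \cite{DHVY17} extended Raz's method to games with connected query distributions, and proposed the GHZ game \cite{GHZ89} as a test case beyond that method. In this game the queries are uniform bits $x,y,z$ with $x+y+z=0$, and the XOR of the three answer bits must equal $x\lor y\lor z$. Holmgren and Raz \cite{HR20}, and then Girish, Holmgren, Mittal, Raz and Zhan \cite{GHMRZ21}, proved the bound $n^{-\Omega(1)}$. Their theorem covers every game of value less than $1$ with these queries and constant-size answers.

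That theorem has since been strengthened in several ways. Braverman, Khot and Minzer \cite{BKM23} obtained exponential decay for the GHZ predicate, and this was extended to other XOR games \cite{BBKLM25,BM26}. For arbitrary predicates, Liu, Lovett and Mittal \cite{LLM26} obtained the bound $\exp(-n^{\Omega(1)})$, together with a concentration bound of the same form. Most recently, exponential decay was proved for every fixed multi-player game \cite{Gem26}; see Mittal's exposition \cite{Mit26}. The rate in that theorem depends on the game. The proof in \cite{Mit26} passes through iterated Hales--Jewett numbers of the answer alphabets. As reported there, \cite{Gem26} achieves a better rate, and also shows that for four or more players the rate must deteriorate with the number of queries.

We prove that GHZ queries admit a bound of the same shape as Raz's. A game has \emph{GHZ queries of length $m$} if its queries are uniform on $\{(x,y,z)\in(\F_2^m)^3:x+y+z=0\}$.

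\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $\cG$ be a game with GHZ queries of any length, an arbitrary predicate, and answer length $s$. For every $0<\eps\le1$, every $n\ge1$ and every strategy for $\cG^n$,
\[
\Pr\big[\text{the players win at least }(\val(\cG)+\eps)n\text{ coordinates}\big]\le 2^{-(\eps/2s)^c\,n}.
\]
In particular, if $\val(\cG)\le1-\eps$ then $\val(\cG^n)\le2^{-(\eps/2s)^c n}$.
\end{theorem}

To our knowledge, no exponential rate polynomial in $1/s$ was known for arbitrary predicates, even for $m=1$. Nor do we know of an earlier bound that is uniform in $m$. A standard reduction extends the theorem to the non-uniform distributions treated in \cite{LLM26}.

\begin{corollary}\label{cor:support}
Let $\cG$ have value less than $1$ and answer length $s$. Suppose that its query distribution is supported on $\{000,011,101,110\}$ and gives each of these points probability at least $p$. Then $\val(\cG^n)\le2^{-2p(8s)^{-c}n}$.
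\end{corollary}

The example of \cite{FV02} adapts to our setting, and shows that Theorem~\ref{thm:main} must lose a polynomial factor in $s$.

\begin{proposition}\label{prop:lower}
For every large $n$ there is a game $\cG$ with GHZ queries of length $O(\log n)$ and answer length $O(n\log n)$ such that $\val(\cG)\le3/4$ and $\val(\cG^n)\ge1/2$.
\end{proposition}

Thus, over all games with GHZ queries and value at most $3/4$, the worst-case rate of decay is $s^{-\Theta(1)}$. We do not determine the exponent. Our proof gives $c<60000$, and it remains open whether Raz's rate $\Omega(1/s)$ holds. For $m=1$ we do not know whether any dependence on $s$ is needed. We also do not improve the numerical rate for the GHZ predicate itself, a question connected to sum-difference inequalities \cite{SD26}.

\subsection{Technical Overview}

Fix a strategy, and condition the queries $X,Y,Z=X+Y$ on an event of probability $2^{-d}$. We show that if $d\le n\cdot\mathrm{poly}(\eps/s)$, then a random coordinate is won with probability at most $\val(\cG)+\eps$. The plan has three steps.
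\begin{enumerate}
\item For a random set $S$ of about $K$ coordinates, find a small space $\Pi$ of linear forms such that, given $\Pi X$ and $\Pi Y$, the three players' answers on $S$ are independent up to $O(\eps^2K)$ bits.
\item Use the chain rule to deduce that, in a typical coordinate $i\in S$, each player can sample an answer from their own value of $\Pi$ and the earlier answers.
\item Show that the remaining data can be shared in advance without revealing the queries in coordinate $i$. This gives a strategy for a single copy of $\cG$.
\end{enumerate}

\paragraph{Sums of Spread Distributions}
The \emph{deficit} of a random vector in $\F_2^N$ is $N$ minus its entropy. Call the vector \emph{$\gamma$-spread} if each of its $r$-dimensional linear images has deficit at most $\gamma r$. Revealing the answers on $S$ creates a deficit of $O(sK)$, and revealing $O(sK/\gamma)$ suitable linear forms then makes $X$ spread. We prove that adding two independent $\gamma$-spread vectors shrinks the deficit by a factor $\gamma^{\Omega(1)}$. With $\gamma=\mathrm{poly}(\eps/s)$, the third query $X+Y$ is then close to uniform given the first two players' answers, which gives Step 1. It is essential that the number of forms is linear in the deficit. This allows $K$ to be proportional to $n$.

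To prove the inequality, we compare $X$ with its \emph{fiber}, which is $X_1$ conditioned on $X_1+X_2$ for independent copies $X_1,X_2$. Passing to the fiber roughly doubles both the deficit of the variable and the deficit of its sum with a copy. The second quantity in fact grows by a constant factor more, unless the sum is close to a coset of a subspace. Spreadness excludes that case. Each round of this argument improves the inequality by a constant factor and costs a constant factor in $\gamma$.

\paragraph{Handling Correlated Queries}
After the conditioning, $X$ and $Y$ have mutual information up to $d$. We reduce to the independent case by taking several copies of $X$ given $Y$. For this, $X$ must remain almost spread when $Y$ is revealed. We arrange that by first conditioning on a few independent resamplings of $Y$ given $X$.

\paragraph{Hiding a Coordinate}
The space $\Pi$ contains the queries on $S$, so it cannot be shared as it stands. We choose it as the largest maximizer of a supermodular function, which makes it monotone in $S$. Adding the coordinate $i$ to $S\setminus\{i\}$ therefore adds, on average, only $O(s/\gamma)$ forms besides the queries at $i$. A sampling argument shows that these extra forms can be chosen to reveal almost nothing about those queries.

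\subsection{Comparison to \cite{GHMRZ21} and \cite{LLM26}}

Both papers restrict to affine subspaces on which a product event is pseudorandom, and then cover the conditioned distribution by four-point copies of the GHZ distribution, called bow ties. Fourier uniformity handles events of probability $n^{-\Omega(1)}$ in \cite{GHMRZ21}. The spreadness method of Kelley and Meka \cite{KM23} handles probability $\exp(-n^{\Omega(1)})$ in \cite{LLM26}. We also restrict to subspaces, but we use no bow ties. Our pseudorandomness is only accurate to $O(\eps^2K)$ bits, and the chain rule divides this error among $K$ coordinates. The bow tie covers do not depend on the answer length, so for $m=1$ they can still give more when $n$ is a small power of $s$.

The fibring identity and the use of the Balog--Szemer\'edi--Gowers lemma in Section~\ref{sec:key} come from the proof of the polynomial Freiman--Ruzsa theorem by Gowers, Green, Manners and Tao \cite{GGMT25}. The idea of iterating them to improve an inequality, and of turning subspaces attached to fibers into a single subspace, appears in Cohen's work on sets of moderate doubling \cite{Coh25}. There the entropy plays the role that the deficit plays here. Our resampling step is a form of dependent random choice \cite{FS11}, and the monotonicity of maximizers is Topkis's argument \cite{Top78}.

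\section{Notation \& Preliminaries}

All random variables have finite range, and logarithms are in base $2$. We use the standard properties of the entropy $H$ and the mutual information $I$. We use Pinsker's inequality in the following form: two distributions with relative entropy $\delta$ have total variation distance at most $\sqrt\delta$.

\subsection{Sources and Deficits}

Let $\cV$ be a finite-dimensional space over $\F_2$, and let $\cV^*$ be its dual. For a subspace $\Pi\subseteq\cV^*$ and $x\in\cV$, write $\Pi x\in\Pi^*$ for the values at $x$ of all forms in $\Pi$.

\begin{definition}
A \emph{source} on $\cV$ is a pair $\bX=(X,U)$ of jointly distributed random variables with $X\in\cV$. We call $U$ the \emph{side information}; it may be absent. The \emph{deficit} of $\bX$ on $\Pi$ is
\[
\Delta_\Pi(\bX)=\Delta_\Pi(X\mid U)=\dim\Pi-H(\Pi X\mid U).
\]
We omit the subscript when $\Pi=\cV^*$. For $\gamma>0$, let
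\[
\sigma_\gamma(\bX)=\max_{\Pi\subseteq\cV^*}\big(\Delta_\Pi(\bX)-\gamma\dim\Pi\big)\ge0.
\]
The source is \emph{$\gamma$-spread} if $\sigma_\gamma(\bX)=0$.
\end{definition}

The subspaces in this definition do not depend on the value of $U$. We use three operations on sources.
\begin{itemize}
\item The \emph{sum} of $\bX=(X,U)$ and $\bY=(Y,W)$ is $\bX+\bY=(X+Y,(U,W))$, formed from independent copies. This convention also applies to $\bX+\bX$.
\item The \emph{fiber} of $\bX$ is $\bX^\flat=(X_1,(X_1+X_2,U_1,U_2))$, where $(X_1,U_1)$ and $(X_2,U_2)$ are independent copies of $\bX$.
\item Given $\Pi$, fix a linear projection $q$ of $\cV$ onto $\Pi^\perp=\{x:\Pi x=0\}$. The \emph{restriction} $\bX|\Pi$ is the source $(qX,(\Pi X,U))$ on $\Pi^\perp$. We identify the dual of $\Pi^\perp$ with $\cV^*/\Pi$.
\end{itemize}

\begin{fact}\label{fact:deficit}
Sources have the following properties.
\begin{enumerate}
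\item[(a)] If $\Pi\subseteq\Pi'$, then $\Delta_{\Pi'}(\bX)-\Delta_\Pi(\bX)=\Delta_{\Pi'/\Pi}(\bX|\Pi)\ge0$. This difference does not decrease when side information is added.
\item[(b)] $\Delta_{\Pi+\Pi'}(\bX)+\Delta_{\Pi\cap\Pi'}(\bX)\ge\Delta_\Pi(\bX)+\Delta_{\Pi'}(\bX)$.
\item[(c)] $\Delta_\Pi(\bX+\bY)\le\Delta_\Pi(\bX)\le\Delta_\Pi(\bX^\flat)$, and $\Delta(\bX^\flat)=2\Delta(\bX)-\Delta(\bX+\bX)$.
\item[(d)] $\Delta(\bX+\bY)\le\Delta_\Pi(\bX+\bY)+\Delta\big((\bX|\Pi)+(\bY|\Pi)\big)$. Also, $(\bX|\Pi)^\flat$ and $\bX^\flat|\Pi$ agree up to relabeling the side information.
\item[(e)] If $\Pi$ attains $\sigma_\gamma(\bX)$, then $\dim\Pi\le\Delta(\bX)/\gamma$ and $\bX|\Pi$ is $\gamma$-spread.
\end{enumerate}
\end{fact}

\begin{proof}
The map $x\mapsto(qx,\Pi x)$ is a linear bijection. Hence both sides of the identity in (a) equal $\dim\Pi'-\dim\Pi-H(\Pi'X\mid\Pi X,U)$, and (a) follows. Part (b) is submodularity of entropy. The inequalities in (c) hold because conditioning reduces entropy, and the identity is the chain rule for $(X_1+X_2,X_1)$. The inequality in (d) follows from (a), since $(\Pi X,\Pi Y)$ determines $\Pi(X+Y)$. Both sources in the second part of (d) have side information equivalent to $(X_1+X_2,\Pi X_1,U_1,U_2)$. For (e), compare $\Pi$ with the zero subspace and with all $\Pi'\supseteq\Pi$, using (a).
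\end{proof}

\subsection{Ruzsa Distance}

For $\cV$-valued $X$ and $Y$, let $d[X;Y]=H(X'+Y')-\frac12H(X)-\frac12H(Y)$, where $X',Y'$ are independent copies. Our only deep ingredient is the entropic polynomial Freiman--Ruzsa theorem.

\begin{theorem}[{\cite[Theorem 1.8]{GGMT25}}]\label{thm:pfr}
For any $\cV$-valued $X$ and $Y$ there is a subspace of $\cV$ whose uniform distribution $\Upsilon$ satisfies $d[X;\Upsilon]+d[Y;\Upsilon]\le11\,d[X;Y]$.
\end{theorem}

\begin{corollary}\label{cor:pfr}
For any $\cV$-valued $X$ there is a subspace $\Lambda\subseteq\cV^*$ with
\[
\dim\Lambda-3H(\Lambda X)\ge\Delta(X)-22\,d[X;X].
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:pfr} with $Y=X$, and let $\Lambda$ be the annihilator of the resulting subspace. Put $h=H(\Lambda X)$ and $e=d[X;\Upsilon]\le\frac{11}2d[X;X]$. The independent sum $X+\Upsilon$ has entropy $h+\dim\Lambda^\perp$, so $e=h+\frac12(\Delta(X)-\dim\Lambda)$. Since $\Delta(X)\ge\dim\Lambda-h$, we get $h\le2e$. Therefore $\dim\Lambda-3h=\Delta(X)-2e-h\ge\Delta(X)-4e$.
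\end{proof}

We also need the entropic Balog--Szemer\'edi--Gowers lemma \cite{Tao10,GGMT25}.

\begin{fact}\label{fact:bsg}
Let $X,Y\in\cV$ be jointly distributed, let $Z=X+Y$, and let $X_z$ denote $X$ conditioned on $Z=z$. Then
\[
\E_{z\sim Z}d[X_z;X_z]\le3I(X;Y)+2H(Z)-H(X)-H(Y).
\]
\end{fact}

\begin{proof}
Take two copies $(X_1,Y_1),(X_2,Y_2)$ that are independent given $Z$. Their joint entropy is $2H(X,Y)-H(Z)$. The variable $X_1+X_2=Y_1+Y_2$ is a function of each of the pairs $(X_1,X_2)$ and $(Y_1,Y_2)$. By submodularity,
\[
H(X_1+X_2\mid Z)\le2H(X)+2H(Y)-\big(2H(X,Y)-H(Z)\big)=2I(X;Y)+H(Z).
\]
Now subtract $H(X\mid Z)=H(X)+H(Y)-I(X;Y)-H(Z)$.
\end{proof}

\subsection{Games with GHZ Queries}

Fix a game $\cG$ with GHZ queries of length $m$, answer length $s$ and value $v$. Randomized strategies are mixtures of deterministic ones, so shared and private randomness do not increase $v$. For the same reason, it suffices to prove Theorem~\ref{thm:main} for a fixed deterministic strategy.

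The queries of $\cG^n$ are $X,Y\in(\F_2^m)^n$ and $Z=X+Y$. Under the query distribution $\cP$, the pair $(X,Y)$ is uniform. The answers in coordinate $i$ are $A_i,B_i,C_i$, which are functions of $X,Y,Z$ respectively. We write $L_i=(A_i,B_i,C_i)$, and $\Win_i$ is the event of winning coordinate $i$. For $S\subseteq[n]$, let $A_S=(A_i)_{i\in S}$, and similarly for $B_S,C_S,L_S$. Then $H(A_S)+H(B_S)+H(C_S)\le s|S|$ under every distribution of the queries.

Let $\cB_S$ be the $m|S|$-dimensional space of linear forms on $(\F_2^m)^n$ that involve only the coordinates in $S$, and let $\cB_i=\cB_{\{i\}}$. For a distribution $\nu$ of $(X,Y)$, put $D(\nu)=2mn-H(X,Y)$. Each of $I(X;Y)$, $\Delta(X\mid Y)$ and $\Delta(Y\mid X)$ is at most $D(\nu)$.

\section{Nested Pseudorandom Subspaces}\label{sec:nested}

In this section we choose the linear forms that make the first player's query spread once the answers $A_S$ are known. Fix $\gamma>0$ and a distribution $\nu$ of $(X,Y)$. For $\Pi\supseteq\cB_S$, define
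\[
g_{\nu,S}(\Pi)=\Delta_\Pi(X\mid A_S)-\gamma(\dim\Pi-m|S|).
\]
Let $\Phi(\nu,S)$ be the maximum of this function, and let $\Pi(\nu,S)$ be a maximizer of largest dimension. Put $r(\nu,S)=\dim\Pi(\nu,S)-m|S|$. These objects depend only on the distribution of $X$.

\begin{proposition}\label{prop:nested}
The following statements hold.
\begin{enumerate}
\item If $S\subseteq S'$, then $\Pi(\nu,S)\subseteq\Pi(\nu,S')$.
\item Both $\Phi(\nu,S)$ and $\gamma\,r(\nu,S)$ lie between $0$ and $\Delta(X)+s|S|$.
\item Let $\Pi=\Pi(\nu,S)$, let $\nu_y$ be $\nu$ conditioned on $Y=y$, and let $\bX_y$ be the source $(X,A_S)|\Pi$ under $\nu_y$. Then
\[
\E_{y\sim Y}\sigma_\gamma(\bX_y)\le\E_{y\sim Y}\Phi(\nu_y,S)-\Phi(\nu,S).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\Pi=\Pi(\nu,S)$ and $\Pi'=\Pi(\nu,S')$. By Fact~\ref{fact:deficit}(a) and then (b),
\[
g_{\nu,S'}(\Pi+\Pi')-g_{\nu,S'}(\Pi')\ge g_{\nu,S}(\Pi+\Pi')-g_{\nu,S}(\Pi')\ge g_{\nu,S}(\Pi)-g_{\nu,S}(\Pi\cap\Pi').
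\]
The last expression is non-negative, because $\Pi\cap\Pi'\supseteq\cB_S$. So $\Pi+\Pi'$ also maximizes $g_{\nu,S'}$, and it must equal $\Pi'$. This proves the first item.

The second item follows from $g_{\nu,S}(\Pi)\ge g_{\nu,S}(\cB_S)\ge0$ and $\Delta_\Pi(X\mid A_S)\le\Delta(X)+H(A_S)$.

For the third item, Fact~\ref{fact:deficit}(a) gives $\sigma_\gamma(\bX_y)\le\Phi(\nu_y,S)-g_{\nu_y,S}(\Pi)$. Conditioning on $Y$ reduces entropy, so $\E_y g_{\nu_y,S}(\Pi)\ge g_{\nu,S}(\Pi)=\Phi(\nu,S)$.
\end{proof}

\section{Key Entropic Lemmas}\label{sec:key}

Throughout this section, sources are on a space $\cV$ of dimension $N$. Put $c_0=2100$, $c_1=2c_0+1$ and $c_2=2c_1$.

\begin{theorem}\label{thm:smooth}
Let $0<\eta\le1/2$. If $\bX$ is $\eta^{c_0}$-spread, then $\Delta(\bX+\bX)\le\eta\,\Delta(\bX)$.
\end{theorem}

A polynomial relation between the two parameters is the best possible. A vector of independent bits of bias $\beta$ is $O(\beta^2)$-spread, and adding a copy multiplies its deficit by $\Theta(\beta^2)$. The proof of the theorem iterates the next lemma.

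\begin{lemma}\label{lem:step}
Let $\bY$ be a source such that $\bY^\flat$ is $\gamma$-spread. Put
\[
\alpha=\Delta(\bY+\bY),\qquad\beta=\Delta(\bY+\bY+\bY+\bY),\qquad\varphi=\Delta(\bY^\flat+\bY^\flat).
\]
Then $66(2\alpha-\beta)\le65\varphi+2\gamma\Delta(\bY^\flat)$.
\end{lemma}

\begin{proof}
Let $(Y_j,U_j)$, for $1\le j\le4$, be independent copies of $\bY$. Put $\Omega=(Y_1+Y_2+Y_3+Y_4,U_1,U_2,U_3,U_4)$ and
\[
T_1=Y_1+Y_2,\qquad T_2=Y_1+Y_3,\qquad T_3=Y_2+Y_3=T_1+T_2.
\]
By permuting the copies, we see that the three entropies $H(T_j\mid\Omega)$ are equal. Likewise, the three pairwise mutual informations given $\Omega$ have a common value $\iota$.

The chain rule gives $H(T_1\mid\Omega)=2(N-\alpha)-(N-\beta)$. The pair $(T_2,\Omega)$ carries the same information as the pair of independent variables
\[
\xi=(Y_1+Y_3,U_1,U_3),\qquad\zeta=(Y_2+Y_4,U_2,U_4).
\]
Both $(Y_1,\xi)$ and $(Y_2,\zeta)$ are copies of $\bY^\flat$, so $H(T_1\mid T_2,\Omega)=N-\varphi$. Subtracting, we obtain the fibring identity
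\begin{equation}\label{eq:fibring}
\iota=\varphi-2\alpha+\beta.
\end{equation}

Fix values of $\xi$ and $\zeta$. Let $F_\xi$ and $F_\zeta$ denote $Y_1$ and $Y_2$ under this conditioning. They are independent, and their sum $T_{\xi\zeta}$ is the conditioned $T_1$. Apply Fact~\ref{fact:bsg} to the pair $(T_1,T_3)$ for each value of $\Omega$, and average. This gives
\begin{equation}\label{eq:bsg}
\E_{\xi,\zeta}d[T_{\xi\zeta};T_{\xi\zeta}]\le3\iota.
\end{equation}
Let $\Lambda=\Lambda_{\xi\zeta}$ be the subspace that Corollary~\ref{cor:pfr} assigns to $T_{\xi\zeta}$, and put $h=H(\Lambda T_{\xi\zeta})$. By independence, $H(\Lambda F_\xi)\le h$ and $H(\Lambda F_\zeta)\le h$.

We now replace $\Lambda$ by a subspace that does not depend on $\xi$. Let $\Pi_\zeta$ attain $\sigma_{1/2}(F_\zeta)$, so that $\dim\Pi_\zeta\le2\Delta(F_\zeta)$. Put $\ell=\dim(\Pi_\zeta+\Lambda)-\dim\Pi_\zeta$. Enlarging $\Pi_\zeta$ to $\Pi_\zeta+\Lambda$ increases the deficit of $F_\zeta$ by at least $\ell-h$. By maximality, the increase is at most $\ell/2$. Hence $\ell\le2h$, which means that $\dim(\Pi_\zeta\cap\Lambda)\ge\dim\Lambda-2h$. It follows that
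\[
\Delta_{\Pi_\zeta}(F_\xi)\ge\Delta_{\Pi_\zeta\cap\Lambda}(F_\xi)\ge\dim\Lambda-3h\ge\Delta(T_{\xi\zeta})-22\,d[T_{\xi\zeta};T_{\xi\zeta}].
\]
By \eqref{eq:bsg}, the right side has average at least $\varphi-66\iota$. On the left side, for each fixed $\zeta$,
\[
\E_\xi\Delta_{\Pi_\zeta}(F_\xi)=\Delta_{\Pi_\zeta}(\bY^\flat)\le\gamma\dim\Pi_\zeta\le2\gamma\Delta(F_\zeta).
\]
Averaging over $\zeta$ gives $\varphi-66\iota\le2\gamma\Delta(\bY^\flat)$. Substituting \eqref{eq:fibring} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Put $\eta_j=(299/300)^j$ and $\gamma_j=2^{-10j-4}$, so that $\gamma_j\le\eta_j/16$. We prove by induction on $j$ that every $\gamma_j$-spread source $\bX$, on any space, satisfies $\Delta(\bX+\bX)\le\eta_j\Delta(\bX)$. This suffices, since $j=\lceil300\ln(1/\eta)\rceil\le209\log(1/\eta)$ gives $\eta_j\le\eta$ and $\gamma_j\ge\eta^{c_0}$. The case $j=0$ is Fact~\ref{fact:deficit}(c).

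Assume the statement for $j$. Let $\bX=(X,U)$ be $\gamma_{j+1}$-spread, and put $a=\Delta(\bX)$. Let $\Pi$ attain $\sigma_{\gamma_j}(\bX^\flat)$. By Fact~\ref{fact:deficit}(c) and (e), $\dim\Pi\le2a/\gamma_j$. We bound the two terms in Fact~\ref{fact:deficit}(d) separately.

The source $(\Pi X,U)$ on $\Pi^*$ is $\gamma_j$-spread. By the induction hypothesis,
\begin{equation}\label{eq:quotient}
\Delta_\Pi(\bX+\bX)\le\eta_j\Delta_\Pi(\bX)\le\eta_j\gamma_{j+1}\dim\Pi\le2^{-9}\eta_ja.
\end{equation}

Next let $\bY=\bX|\Pi$, so that $\Delta(\bY)\le a$. By Fact~\ref{fact:deficit}(d) and (e), the source $\bY^\flat$ is $\gamma_j$-spread. By (c), so is $\bY+\bY$. Apply the induction hypothesis to these two sources. In the notation of Lemma~\ref{lem:step}, it gives
\[
\varphi\le\eta_j\Delta(\bY^\flat)\le\eta_j(2a-\alpha),\qquad\beta\le\eta_j\alpha.
\]
Also $2\gamma_j\Delta(\bY^\flat)\le\eta_ja/4$. The lemma now yields
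\[
66(2-\eta_j)\alpha\le65\eta_j(2a-\alpha)+\eta_ja/4,
\]
and hence $131\alpha\le(132-\eta_j)\alpha\le130.25\,\eta_ja$. Together with \eqref{eq:quotient}, this gives
\[
\Delta(\bX+\bX)\le\Big(2^{-9}+\frac{130.25}{131}\Big)\eta_ja\le\eta_{j+1}a.\qedhere
\]
\end{proof}

The next corollary allows two different sources, only one of which needs to be close to spread.

\begin{corollary}\label{cor:onesided}
Let $0<\eta\le1/2$ and $\gamma=\eta^{c_1}$. Any two sources satisfy
\[
\Delta(\bX+\bY)\le\eta\big(\Delta(\bX)+\Delta(\bY)\big)+\sigma_\gamma(\bX).
\]
\end{corollary}

\begin{proof}
Let $\bM$ equal $\bX$ or $\bY$ according to a fair coin, with the coin included in the side information. Then $2\Delta(\bM)=\Delta(\bX)+\Delta(\bY)$. Put $\gamma'=(\eta/2)^{c_0}$, so that $\gamma\le\eta\gamma'$, and let $\Pi$ attain $\sigma_{\gamma'}(\bM)$. By Fact~\ref{fact:deficit}(c) and (e),
\[
\Delta_\Pi(\bX+\bY)\le\Delta_\Pi(\bX)\le\sigma_\gamma(\bX)+\gamma\dim\Pi\le\sigma_\gamma(\bX)+\eta\Delta(\bM).
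\]
Two independent coins differ with probability $1/2$, and deficits are non-negative. So Theorem~\ref{thm:smooth}, applied to $\bM|\Pi$, gives
\[
\Delta\big((\bX|\Pi)+(\bY|\Pi)\big)\le2\Delta\big((\bM|\Pi)+(\bM|\Pi)\big)\le\eta\Delta(\bM).
\]
Add the two bounds and use Fact~\ref{fact:deficit}(d).
\end{proof}

Finally, we drop the assumption of independence.

\begin{lemma}\label{lem:correlated}
Let $0<\eta\le1/2$ and $\gamma=\eta^{c_2}$. Let $X,Y,U,W$ be jointly distributed, with $X,Y\in\cV$. For each value $\omega$ of $(Y,W)$, let $\bX_\omega$ be the source $(X,U)$ conditioned on $(Y,W)=\omega$. Then
\[
\Delta(X+Y\mid U,W)\le I(X,U;Y\mid W)+\eta\big(\Delta(X\mid U,Y,W)+\Delta(Y\mid W)\big)+\E_\omega\sigma_\gamma(\bX_\omega).
\]
\end{lemma}

\begin{proof}
Write $\alpha=\Delta(X+Y\mid U,W)$, $\iota=I(X,U;Y\mid W)$ and $\ell=\lfloor1/\eta\rfloor$. Let $(X_j,U_j)$, for $0\le j\le\ell$, be copies of $(X,U)$ that are independent given $(Y,W)$. Put $\cU=(U_0,\dots,U_\ell)$ and $\Xi=(X_0+X_1,\dots,X_0+X_\ell)$.

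The pair $(\Xi,X_0+Y)$ carries the same information as $(X_j+Y)_{0\le j\le\ell}$. Therefore
\[
H(\Xi\mid\cU,W)+H(X_0+Y\mid\Xi,\cU,W)\le(\ell+1)(N-\alpha).
\]
Conditional independence of the copies gives $I(X_0,\dots,X_\ell,\cU;Y\mid W)\le(\ell+1)\iota$, and so
\[
H(X_0+Y\mid\Xi,\cU,W)\ge H(Y\mid X_0,\dots,X_\ell,\cU,W)\ge N-\Delta(Y\mid W)-(\ell+1)\iota.
\]
Combine these inequalities, and then condition on $Y$ as well:
\begin{equation}\label{eq:differences}
(\ell+1)(\alpha-\iota)-\Delta(Y\mid W)\le\ell N-H(\Xi\mid\cU,Y,W).
\end{equation}

For $1\le j\le\ell$, let $\bF_{j,\omega}$ be the source $X_0$ with side information
\[
(X_0+X_1,\dots,X_0+X_{j-1},U_0,\dots,U_{j-1}),
\]
conditioned on $(Y,W)=\omega$. Given $\omega$, the copies are independent. So the chain rule shows that the right side of \eqref{eq:differences} equals $\sum_{j=1}^\ell\E_\omega\Delta(\bX_\omega+\bF_{j,\omega})$. The $j-1$ differences in the side information have entropy at most $(j-1)N$, so $\Delta(\bF_{j,\omega})\le j\Delta(\bX_\omega)$. Corollary~\ref{cor:onesided}, with $\eta^2$ in place of $\eta$, bounds each term of the sum by
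\[
\eta^2(\ell+1)\Delta(X\mid U,Y,W)+\E_\omega\sigma_\gamma(\bX_\omega).
\]
Divide by $\ell+1$, and use $1/(\ell+1)\le\eta$ and $\eta^2\ell\le\eta$.
\end{proof}

\section{Main Proof}

Fix $0<\eps\le1$ and set
\[
\eta=\frac{\eps^2}{128s},\qquad\gamma=\eta^{c_2},\qquad K=\Big\lfloor\frac{\eps^3\gamma n}{2400s^2}\Big\rfloor,\qquad T=\Big\lceil\frac{48sK}{\eps^2}\Big\rceil.
\]
We use the subspaces of Section~\ref{sec:nested} with this $\gamma$. If $K\ge1$, then $K\le T\le\eps\gamma n/(48s)$, and in particular $2K+T\le n/2$. Theorem~\ref{thm:main} reduces to the following statement, in which $E$ need not be a product event.

\begin{proposition}\label{prop:hard}
Suppose that $K\ge1$. Let $E$ be an event with $\cP(E)=2^{-d}$, where $d\le\eps^2K/256$. Then
\[
\E_{i\sim[n]}\cP(\Win_i\mid E)\le v+3\eps/4.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E$ be the event of winning at least $(v+\eps)n$ coordinates. We may assume that $\cP(E)=2^{-d}>0$, and so $v+\eps\le1$. If $K\ge1$, Proposition~\ref{prop:hard} forces
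\[
d>\eps^2K/256\ge2^{-21}\eps^5\gamma n/s^2.
\]
Suppose that $K=0$. Each coordinate is won with probability at most $v$, since the players could draw the other coordinates using shared randomness. Markov's inequality gives $\cP(E)\le v/(v+\eps)\le1-\eps$. Thus $d\ge\eps\ge2^{-21}\eps^5\gamma n/s^2$ in this case too. Since $\eta\ge(\eps/2s)^7$, the theorem holds with $c=7c_2+21$.
\end{proof}

We now prove Proposition~\ref{prop:hard}. Its hypothesis says that $d\le\eta sK/2$. Draw $(X,Y)$ from $\cP|E$. Given $X$, draw further independent samples $Y^{(1)},Y^{(2)},\dots$ from the conditional distribution of $Y$, and put $J_t=(Y^{(1)},\dots,Y^{(t)})$. For a value of $t$ to be fixed below, consider the following experiment.
\begin{enumerate}
\item Draw $J_t$, and let $\nu$ be the conditional distribution of $(X,Y)$ given its value.
\item Independently, draw $k$ uniformly from $\{K+1,\dots,2K\}$ and a uniform set $S_0\subseteq[n]$ of size $k-1$. Draw a uniform size in $\{0,\dots,k-1\}$ and a uniform set $R\subseteq S_0$ of that size.
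\item Draw a uniform sequence $j_1,\dots,j_T$ of distinct elements of $[n]\setminus S_0$, and a uniform $u\in[T]$. Put $i=j_u$ and $S=S_0\cup\{i\}$.
\end{enumerate}
The coordinate $i$ is uniform and independent of $\nu$, so our goal is to bound $\E[\nu(\Win_i)]$. Given $\nu$ and $S$, the pair $(i,R)$ is distributed as a uniform element of $S$ together with its predecessors in a uniform ordering of $S$.

Write $\Pi=\Pi(\nu,S)$. In the following definitions, entropies are taken under $\nu$. Put
\[
\Theta=H(A_S\mid\Pi X)+H(B_S\mid\Pi Y)+H(C_S\mid\Pi Z)-H(L_S\mid\Pi X,\Pi Y).
\]
This measures how far the answers on $S$ are from being generated separately by the three players.

\begin{claim}\label{claim:independent}
There is a choice of $t$ for which $\E[D(\nu)]\le sK$ and $\E[\Theta]\le\eps^2K/16$.
\end{claim}

The proof is given in Section~\ref{sec:independent}. Fix this $t$. The analogous quantity for the coordinate $i$ is
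\[
\delta_1=H(A_i\mid\Pi X,A_R)+H(B_i\mid\Pi Y,B_R)+H(C_i\mid\Pi Z,C_R)-H(L_i\mid\Pi X,\Pi Y,L_R)\ge0.
\]
By the chain rule, these quantities sum to $\Theta$ along any ordering of $S$. Hence
\begin{equation}\label{eq:delta1}
\E[\delta_1]=\E[\Theta/k]\le\eps^2/16.
\end{equation}

We next separate the queries at $i$ from the other forms. For $0\le w\le T$, put
\[
\Lambda_w=\Pi(\nu,S_0)+\sum_{w'=1}^{w}\Pi(\nu,S_0\cup\{j_{w'}\}).
\]
Note that $\cB_i\subseteq\Pi\subseteq\Lambda_u$. Say that $i$ is \emph{hidden} if $\cB_i\cap\Lambda_{u-1}=\{0\}$. For a space $\Lambda$ of forms, let
\[
\Gamma(\Lambda)=2\dim\Lambda-H(\Lambda X,\Lambda Y\mid L_R),
\qquad\text{and put}\qquad
\delta_2=\Gamma(\Lambda_u)-\Gamma(\Lambda_{u-1}).
\]
The function $\Gamma$ is a deficit of the source $((X,Y),L_R)$. It is therefore monotone in $\Lambda$, and $\delta_2\ge0$.

\begin{claim}\label{claim:hidden}
The coordinate $i$ is hidden with probability at least $1-\eps/4$, and $\E[\delta_2]\le\eps^2/16$.
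\end{claim}

\begin{claim}\label{claim:embed}
If $i$ is hidden, then $\nu(\Win_i)\le v+\sqrt{\delta_1}+\sqrt{\delta_2}$.
\end{claim}

These claims are proved in Sections~\ref{sec:hidden} and~\ref{sec:embed}. Together with \eqref{eq:delta1} and Jensen's inequality, they give
\[
\E[\nu(\Win_i)]\le v+\Pr[i\text{ is not hidden}]+\sqrt{\E[\delta_1]}+\sqrt{\E[\delta_2]}\le v+3\eps/4.
\]
This proves Proposition~\ref{prop:hard}.

\subsection{Proof of Claim~\ref{claim:independent}}\label{sec:independent}

\begin{proof}
We first bound $\Theta$ for fixed $\nu$ and $S$. Put $U=(\Pi X,A_S)$ and $W=(\Pi Y,B_S)$. Rearranging the definition gives
\[
\Theta=I(U;W)-I(\Pi X;\Pi Y)+I(C_S;U,W\mid\Pi Z).
\]
The first term is at most $I(X;Y)$. Let $q$ be the projection onto $\Pi^\perp$. Since $C_S$ is a function of $Z$, the last term is at most
\[
H(Z\mid\Pi Z)-H(Z\mid U,W)\le\dim\Pi^\perp-H(qZ\mid U,W)=\Delta(qX+qY\mid U,W).
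\]
We apply Lemma~\ref{lem:correlated} to $qX,qY,U,W$ on the space $\Pi^\perp$. The pair $(qX,U)$ is equivalent to $X$, and the pair $(qY,W)$ is equivalent to $Y$. Thus the mutual information in the lemma is $I(X;Y\mid W)\le I(X;Y)$. The two deficits in the lemma satisfy
\[
\Delta(qX\mid U,Y)\le\Delta(X\mid Y)+H(A_S),\qquad\Delta(qY\mid W)\le\Delta(Y)+H(B_S),
\]
so their sum is at most $2D(\nu)+2sK$. The last term in the lemma is bounded by Proposition~\ref{prop:nested}(3). Altogether,
\begin{equation}\label{eq:theta}
\Theta\le2I(X;Y)+2\eta\big(D(\nu)+sK\big)+\E_{y}\Phi(\nu_y,S)-\Phi(\nu,S).
\end{equation}

We now average over $J_t$ and $S$. In the rest of this proof, entropies refer to the joint distribution of $X,Y,Y^{(1)},Y^{(2)},\dots$, with $(X,Y)\sim\cP|E$. Then $H(X,Y)=2mn-d$ and $I(X;Y)\le d$. The samples are independent given $X$, so
\[
I(X;Y\mid J_t)\le d,\qquad I(X,Y;J_t)=I(X;J_t)\le td,\qquad\E[D(\nu)]\le(t+1)d.
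\]
Let $\Phi_t=\E[\Phi(\nu,S)]$. The tuple $(X,J_t,Y)$ has the same distribution as $(X,J_{t+1})$. So the last two terms of \eqref{eq:theta} have average $\Phi_{t+1}-\Phi_t$. By Proposition~\ref{prop:nested}(2), $0\le\Phi_t\le(t+1)d+2sK$. Put $t_0=\lceil1/\eta\rceil\le2/\eta$. Some $t$ with $0\le t<t_0$ satisfies
\[
\Phi_{t+1}-\Phi_t\le\Phi_{t_0}/t_0\le2d+2\eta sK.
\]
For this $t$ we have $\E[D(\nu)]\le2d/\eta\le sK$, and \eqref{eq:theta} gives
\[
\E[\Theta]\le2d+(4d+2\eta sK)+(2d+2\eta sK)\le8\eta sK=\eps^2K/16.\qedhere
\]
\end{proof}

\subsection{Proof of Claim~\ref{claim:hidden}}\label{sec:hidden}

\begin{proof}
For every $\Lambda$ we have $0\le\Gamma(\Lambda)\le D(\nu)+H(L_R)\le D(\nu)+2sK$. The chain $\Lambda_0\subseteq\dots\subseteq\Lambda_T$ and the function $\Gamma$ are independent of $u$. Summing the increments along the chain gives
\[
\E[\delta_2]\le\frac{\E[D(\nu)]+2sK}{T}\le\frac{3sK}{T}\le\frac{\eps^2}{16}.
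\]

To bound the probability that $i$ is not hidden, put $S_1=S_0\cup\{j_1,\dots,j_{u-1}\}$. Then $\cB_{S_1}\subseteq\Lambda_{u-1}$. Let $e=\dim\Lambda_{u-1}-m|S_1|$. Non-zero forms taken from $\cB_j$, for distinct $j\notin S_1$, are linearly independent modulo $\cB_{S_1}$. So at most $e$ indices $j\notin S_1$ have $\cB_j\cap\Lambda_{u-1}\ne\{0\}$. Given $\nu$, $S_0$, $u$ and $j_1,\dots,j_{u-1}$, the index $i$ is uniform on a set of size at least $n/2$. Hence
\[
\Pr[i\text{ is not hidden}]\le2\E[e]/n.
\]

By Proposition~\ref{prop:nested}(1), every summand of $\Lambda_{u-1}$ contains $\Pi(\nu,S_0)$. Counting dimensions gives
\[
e\le r(\nu,S_0)+\sum_{w=1}^{u-1}\big(r(\nu,S_0\cup\{j_w\})-r(\nu,S_0)\big).
\]
Let $r_k$ be the average of $r(\nu,\cdot)$ over $\nu$ and over sets of size $k$. Proposition~\ref{prop:nested}(2) gives $0\le r_k\le3sK/\gamma$ for $k\le2K$. Given $u$, each term of the sum has expectation
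\[
\frac1K\sum_{k=K+1}^{2K}(r_k-r_{k-1})\le\frac{r_{2K}}K\le\frac{3s}\gamma.
\]
So $\E[e]\le3s(K+T)/\gamma\le6sT/\gamma\le\eps n/8$, as required.
\end{proof}

\subsection{Proof of Claim~\ref{claim:embed}}\label{sec:embed}

\begin{proof}
Fix an outcome of the experiment in which $i$ is hidden, and work under $\nu$. Choose a subspace $M\supseteq\Lambda_{u-1}$ with $M\oplus\cB_i=\Lambda_u$, and put $\rho=(MX,MY,L_R)$. By the monotonicity of $\Gamma$,
\begin{equation}\label{eq:uniform}
2m-H(X_i,Y_i\mid\rho)=\Gamma(\Lambda_u)-\Gamma(M)\le\delta_2.
\end{equation}
Since $\Pi\subseteq M\oplus\cB_i$, there is a linear map $\psi$ with $\Pi x=\psi(Mx,x_i)$ for all $x\in(\F_2^m)^n$.

Consider the following strategy for one copy of $\cG$. The players share a sample of $\rho$, whose first two components we call $\bar x$ and $\bar y$. On queries $x,y,z$, they compute $\psi(\bar x,x)$, $\psi(\bar y,y)$ and $\psi(\bar x+\bar y,z)$ respectively. The first player draws an answer from the distribution of $A_i$ given $(\Pi X,A_R)$, using the computed value for $\Pi X$ and the shared value of $A_R$. The other two players do the same with $B_i$ given $(\Pi Y,B_R)$, and with $C_i$ given $(\Pi Z,C_R)$. A player who meets a conditioning of probability zero answers arbitrarily. This strategy wins with probability at most $v$.

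Now run the same procedure with $(\rho,x,y)$ distributed as $(\rho,X_i,Y_i)$. The left side of \eqref{eq:uniform} is the relative entropy of this distribution with respect to the original one, in which $(x,y)$ is uniform and independent of $\rho$. By Pinsker's inequality, the winning probability is now at most $v+\sqrt{\delta_2}$.

In this modified run, the computed values and the shared answers have exactly the distribution of $(\Pi X,\Pi Y,L_R)$. Given these, the three new answers are drawn independently from the conditional distributions above. The relative entropy of the true distribution of $(\Pi X,\Pi Y,L_R,L_i)$ with respect to this one is exactly $\delta_1$. This tuple determines whether $\Win_i$ holds, because $\cB_i\subseteq\Pi$. A second application of Pinsker's inequality gives $\nu(\Win_i)\le v+\sqrt{\delta_2}+\sqrt{\delta_1}$.
\end{proof}

\appendix

\section{Proof of Corollary~\ref{cor:support}}

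\begin{proof}
Let $\cG_0$ be the game with the same predicate and uniform GHZ queries. Every deterministic strategy loses on some query, so $\val(\cG_0)\le3/4$. Theorem~\ref{thm:main} gives $\val(\cG_0^\ell)\le2^{-\kappa\ell}$ for all $\ell\ge0$, where $\kappa=(8s)^{-c}$.

The query distribution of $\cG$ is a mixture in which the uniform distribution has weight $4p$. Reveal to the players which coordinates use the uniform component, together with all queries in the other coordinates. This can only help them. If $\ell$ coordinates use the uniform component, the players must still win $\cG_0^\ell$. Averaging over $\ell$, and using $1-2^{-\kappa}\ge\kappa/2$, we get
\[
\val(\cG^n)\le(1-4p+4p\,2^{-\kappa})^n\le(1-2p\kappa)^n\le2^{-2p\kappa n}.\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:lower}}

\begin{proof}
We follow the idea of \cite{FV02}. Choose $m$ so that $q=2^m$ satisfies $n^3\le q<2n^3$. Let $\mathcal T$ be a uniformly random subset of $(\F_2^m)^n\times(\F_2^m)^n$. On queries $x$ and $y$, the first two players answer $(i,\vec x)$ and $(j,\vec y)$, where $i,j\in[n]$ and $\vec x,\vec y\in(\F_2^m)^n$. The third player has only one possible answer. The players win if
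\[
i=j,\qquad\vec x_i=x,\qquad\vec y_i=y,\qquad(\vec x,\vec y)\in\mathcal T.
\]
The answer length is $O(n\log n)$.

In $\cG^n$, let the first two players answer $(i,X)$ and $(i,Y)$ in coordinate $i$. They win whenever $(X,Y)\in\mathcal T$. With probability at least $1/2$, the set $\mathcal T$ has density at least $1/2$, and then $\val(\cG^n)\ge1/2$.

Now fix a deterministic strategy for $\cG$. A given pair $(\vec x,\vec y)$ arises from at most $n$ query pairs that pass the first three tests, one for each $i$. So the number of winning query pairs is a weighted sum of independent fair bits, with weights at most $n$ and total weight at most $q^2$. By Hoeffding's inequality, it exceeds $\frac34q^2$ with probability at most $\exp(-q^2/(8n))$. There are $(nq^n)^{2q}=\exp(O(qn\log n))$ strategies, while $q^2/(8n)\ge qn^2/8$. By a union bound, $\val(\cG)\le3/4$ with probability $1-o(1)$. Hence some $\mathcal T$ has both properties.
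\end{proof}

\end{document}
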